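\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cQ{\mathcal{Q}}
\def\cB{\mathcal{B}}

\title{On the least and the generic number of Auerbach bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every Banach space of dimension $n$ has at least $n(n-1)/2+1$ Auerbach bases. We construct real spaces with at most $n^8$ of them, so the least number grows polynomially. The construction equalizes critical values of the determinant and then merges its critical points. For spaces which are generic in the Hausdorff distance we obtain the optimal estimate: they have continuum many Auerbach bases.
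\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a real or complex Banach space of finite dimension $n$. A basis of unit vectors is an Auerbach basis if its coordinate functionals also have norm one. Such bases are counted up to order and unimodular factors. Auerbach found one in every space, Plichko \cite{Pli} found two, and Pe{\l}czy\'nski conjectured that there are at least $n$.

The lower bound $\frac12n(n-1)+1$ was proved by Blagojevi\'c and Karasev \cite{BK} for smooth real norms, and by Weber and Wojciechowski \cite{WW} in general. The second part of the main theorem of \cite{WW} asserts $2^{[n/2]}+4$ bases in the real case, and $n!$ in the complex case, for a set of smooth norms which is open and dense in the Hausdorff distance. Guerra, Jana and Maiti \cite{GJM} improved some of the estimates in low dimensions by computing mod $2$ cohomology (cf.\ also \cite{GJ}). In the opposite direction, Maiti and Sain \cite{MS} showed that $\ell_p^n$ has finitely many Auerbach bases for $p>n$. These results leave open whether exponential growth is forced in all spaces, and how large the generic number is. We answer both questions.

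\begin{theorem}\label{main} Let $n\ge2$.

1) There is a real $n$-dimensional Banach space, with a $C^\infty$ strictly convex norm, which has at most $n^8$ Auerbach bases. Thus the least number $a(n)$ of Auerbach bases of a real $n$-dimensional space satisfies
$$\tfrac12n(n-1)+1\le a(n)\le n^8.$$

2) Over either field and for every $N$, the norms with at least $N$ Auerbach bases contain a set which is open and dense in the Hausdorff distance. The same holds within the class of smooth norms. Among all norms, those with fewer than continuum many Auerbach bases form a set of the first category.
\end{theorem}

The second part cannot be improved. The first part does not determine the exponent: we do not know whether the lower bound is attained for $n\ge3$.

A system of conjugate affine diameters of a convex body consists of $n$ chords with independent directions, such that both ends of each chord admit a supporting hyperplane parallel to the other chords. In a strictly convex symmetric body these chords pass through the centre, so the systems are just the Auerbach bases.

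\begin{corollary}
Some $n$-dimensional convex body has at most $n^8$ systems of conjugate affine diameters.
\end{corollary}

For a norm close to the Euclidean one, Auerbach bases correspond to critical points of a function $\sum f(v_i)$ on orthonormal frames. For unrestricted functions one reduces the number of critical points by bringing them to common levels and fusing them, as in the work of Takens \cite{Ta}. We follow this plan. The difficulty is that a change of $f$ near one vector affects every frame containing it.

Section \ref{s:add} collects the local tools. In Sections \ref{s:orb} and \ref{s:flat} we break the critical set into small pieces, no two of which use a common vector. In Section \ref{s:eq} we obtain a Morse function with at most $n^8$ critical values. The idea of identifying a small box by the value of a sum is borrowed there from Kolmogorov's superposition theorem \cite{Ko}. In Section \ref{s:merge} we merge the critical points of each level, and in Section \ref{s:norm} we pass to a norm. Section \ref{s:gen}, which is independent of the others, proves the second part of Theorem \ref{main}. Its Baire category scheme is familiar from the study of normals of convex bodies (cf.\ \cite{BL,RRVZ}). A construction in Euclidean space is postponed to the Appendix.

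\section{Additive functions}\label{s:add}
Until Section \ref{s:gen} the scalars are real and functions are smooth. Put
$$P=\R\mathbb P^{n-1},\quad G=\Z_2^n\rtimes\Sigma_n,\quad M=O(n)/G,\quad m=\dim M=\tbinom n2 .$$
Points of $M$ are called frames. A function $f$ on $P$, i.e.\ an even function on the sphere, defines the \emph{additive} function
$$F(v_1,\dots,v_n)=f(v_1)+\dots+f(v_n)$$
on $M$. Near a given frame every sum $\sum f_i(v_i)$ is of this form.

We shall alter $f$ many times, keeping the letters $f$ and $F$. Each small parameter is chosen after the preceding ones. A $C^1$-small change creates no critical points outside a given neighbourhood of the critical set. We also use the following standard consequence of the implicit function theorem.

\smallskip\noindent
(MB) Let $Z$ be a nondegenerate critical manifold of $F$, and let $E|_Z$ be a Morse function. For small $\delta>0$ the critical points of $F+\delta E$ near a compact part of $Z$ correspond to the critical points $p$ of $E|_Z$. They are nondegenerate, the indices of $Z$ and $p$ add, and the value is $F(Z)+\delta E(p)+O(\delta^2)$. It depends smoothly on $\delta$ and on parameters.
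\smallskip

Let $\pi_j:\R^n\to\R^j$ be the projection on the first $j$ coordinates. It induces a fibration of $O(n)$ over
$$V_j=\Big\{x=(x_1,\dots,x_n)\in(\R^j)^n:\ \sum x_ix_i^T=I\Big\},$$
whose fibres are the orbits of $O(n-j)$. The normal space of $V_j$ consists of the vectors $(Sx_i)$ with $S$ symmetric. So $x$ is a critical point of $\sum\phi_i(x_i)$ when $\nabla\phi_i(x_i)=2Sx_i$ for some symmetric $S$. Subtracting $\langle S\,\cdot,\cdot\rangle$ from every $\phi_i$ makes $\phi_i$ critical at $x_i$, and changes the sum only by the constant $\operatorname{tr}S$. In particular the Hessian is a sum of quadratic forms, each involving a single $x_i$.

\begin{lemma}\label{push}
Let $j\ge2$ and let $x\in V_j$ be a nondegenerate critical point of $\sum\phi_i$. Suppose that $x_i=y\ne0$ for all $i$ in a nonempty set $I$. Add $\kappa|\cdot-x_i|^2$ to every $\phi_i$, and add $\langle b,\cdot\rangle$ to $\phi_i$ for $i\in I$. If $\kappa\ne0$ is small, and $b\neq0$ is small and has generic direction, then every nonzero component $x_i$ of the critical point is displaced.
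\end{lemma}
\begin{proof}
Let $H$ be the Hessian. To first order in $b$ the displacement is $-(H+2\kappa)^{-1}t$, where $t$ is the tangential part of $(1_I(i)b)_i$:
$$t_i=\Big(1_I(i)-\tfrac{|I|}2\langle y,x_i\rangle\Big)b-\tfrac{|I|}2\langle b,x_i\rangle y .$$
If $x_i\ne0$, the map $b\mapsto t_i$ is a scalar plus an operator of rank one, so it is nonzero. Hence the $i$-th component of the displacement is a nonzero linear function of $b$ for large $\kappa$. It is rational in $\kappa$, so the same holds for all but finitely many $\kappa$.
\end{proof}

We call this operation a \emph{push} at $y$. The same $\kappa$ and $b$ can serve finitely many critical points.

\begin{lemma}\label{germ}
Let $\phi_i^t$, $0\le t\le1$, be paths of germs at $x_i$ with constant $1$-jets, such that $x$ is a nondegenerate critical point of every $\sum\phi_i^t$. Then the $\phi_i^0$ can be changed into functions with germs $\phi_i^1$ without creating critical points near $x$. The changes are arbitrarily small in $C^1$ and supported arbitrarily close to the $x_i$.
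\end{lemma}
\begin{proof}
Divide the path into short steps. Before each step the gradient of the sum is at least $c\operatorname{dist}(\cdot,x)$ on some neighbourhood of $x$, with $c$ depending only on the path. Add the differences of germs, multiplied by cut-off functions of radius $r$. If the step is short and $r$ is small, the added gradient is at most $\frac c2\operatorname{dist}(\cdot,x)$. It is also $O(r)$, which takes care of the points outside that neighbourhood.
\end{proof}

\begin{lemma}\label{forms}
Let $K$ be a finite dimensional space, and let subspaces $L_1,\dots,L_n$ span $K^*$. Let $\cQ$ be the span of the squares of elements of $\bigcup L_i$, and let $(\xi_\alpha)$ be a basis of $K^*$ taken from $\bigcup L_i$. Fix a quadratic form $H_0$.

a) Every nondegenerate form in $H_0+\cQ$ can be joined, through such forms, to $H_0+r\sum\pm\xi_\alpha^2$ with some signs and arbitrarily large $r$.

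b) Suppose there is no nontrivial splitting $K=K'\oplus K''$ such that each $L_i$ vanishes on $K'$ or on $K''$. Then the nondegenerate forms of any given index in $H_0+\cQ$ make a nonempty connected set.
\end{lemma}
\begin{proof}
a) The function $\det(H+\sum t_\alpha\xi_\alpha^2)$ is affine in each $t_\alpha$. So each $t_\alpha$ in turn can be moved from $0$ to $r$ or to $-r$ without meeting a zero. For large $r$ we may then deform $H$ linearly to $H_0$.

b) By a) and scaling, it suffices to join, within the nondegenerate forms of $\cQ$, any two forms $\sum\pm\xi_\alpha^2$ of equal index. Link $\alpha$ with $\beta$ if some $\zeta\in\bigcup L_i$ involves both $\xi_\alpha$ and $\xi_\beta$. This graph is connected, since otherwise we would get a splitting. For a linked pair, $\xi_\alpha^2,\xi_\beta^2,\zeta^2$ span all forms on the plane where the other $\xi$'s vanish. Make the other coefficients very large and follow a path of indefinite forms on this plane. This exchanges two opposite signs.
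\end{proof}

\section{Critical orbits}\label{s:orb}
\begin{definition}\rm
Let $x\in V_j$. The points $\pm x_i\in\R^j/\pm$ are its \emph{sites}. Suppose that there are exactly $j$ nonzero sites, that $f=\phi\circ\pi_j$ near the preimages of the sites, and that $x$ is a nondegenerate critical point of $\sum\phi(x_i)$. Then the image in $M$ of the fibre over $x$ is a \emph{critical orbit of depth} $j$. It is \emph{minimal} (\emph{maximal}) if the Hessian at $x$ is positive (negative) definite.
\end{definition}

After changing signs, the indices fall into blocks on which $x_i$ has a constant value $y$. If $k_y$ is the size of the block, the vectors $\sqrt{k_y}\,y$ with $y\ne0$ form an orthonormal basis of $\R^j$. Thus an orbit is determined by its nonzero sites. A small even change of $\phi$ preserves the blocks and the zero site, because the perturbed critical point is unique and so is fixed by the stabilizer of $x$ in $G$. For $f=0$ the whole of $M$ is an orbit of depth $0$.

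\begin{lemma}\label{split}
Let $j<n$. A small change of $f$ near the preimages of the sites replaces a critical orbit of depth $j$ by $n-j$ critical orbits of depth $j+1$. This can be done for several orbits of depth $j$ at once.
\end{lemma}
\begin{proof}
The fibre of $V_{j+1}\to V_j$ over $x$ is the unit sphere in the space of those $w\in\R^n$ which have zero sum on each nonzero block. Let $w$ also denote the $(j+1)$-st coordinate. Choose distinct constants $c_y$ for distinct sites. Near the preimage of $y$, add to $f$ a small multiple of
$$c_yw^2+\eps w^3\quad(y\ne0),\qquad c_0w^2\pm\eps w^4\quad(y=0),$$
extended evenly. On the sphere, the critical set of the quadratic part consists of the spheres of the individual blocks, and it is nondegenerate. By (MB), applied twice, it remains to consider one block of size $k$.

For a nonzero block, a critical point of $\sum w_i^3$ has $p$ entries equal to some $\alpha>0$ and $k-p$ entries equal to some $\beta<0$, where $1\le p\le k-1$. The tangent space consists of the vectors with zero sum on both parts. The Hessian is $3(\alpha-\beta)$ on the first part and $-3(\alpha-\beta)$ on the second.

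For the zero block, a critical point of $\sum w_i^4$ has $p$ entries $\pm p^{-1/2}$ and $k-p$ zeros, where $1\le p\le k$. The Hessian is $8/p$ on the first part and $-4/p$ on the second.

Each of these points has $j+1$ nonzero sites. Up to the stabilizer of $x$ their number is $k_0+\sum_{y\ne0}(k_y-1)=n-j$.
\end{proof}

\begin{corollary}\label{fact}
Some additive Morse function has exactly $n!$ critical points.
\end{corollary}

Since $n!\le n^8$ for $n\le11$, we assume $n\ge12$ until the end of Section \ref{s:merge}.

\begin{proposition}\label{orbits}
There is an additive function whose critical set consists of at most $n^4$ critical orbits of depth at least $4$, with the following properties.

a) Exactly one orbit is minimal, exactly one is maximal, and these two are points.

b) The zero site occurs only at depth $4$. The preimages in $P$ of the nonzero sites of all the orbits are disjoint from each other and from $\pi_4^{-1}(0)$.
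\end{proposition}
\begin{proof}
Split all orbits four times, with the sign $+w^4$ the first time and $-w^4$ afterwards. At depth $1$ the minimal orbit has one nonzero block of size $n$. The maximal one has a singleton and a zero block. At depth $2$ the maximal orbit has a singleton and a nonzero block of size $n-1$. From then on each extreme orbit has no zero block and only one block which is not a singleton. By the Hessians above it has exactly one descendant which is extreme of the same kind, obtained by splitting off a singleton.

If two orbits of the same depth share a nonzero site, push at a nonzero site belonging to just one of them. This separates the two orbits and creates no new coincidences. In this way we get b) at depth $4$. Now continue to split only the two extreme orbits, separating sites after each step, up to depth $n-1$, where orbits are points. These changes do not touch the other orbits. The total number is at most $n(n-1)(n-2)(n-3)+n^2\le n^4$.
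\end{proof}

\section{Flat pieces}\label{s:flat}
The orbits which are points stay nondegenerate in this section and the next, and their vectors occur in no other critical frame. Let $Z$ run over the remaining orbits. Write $j$ for the depth of $Z$ and $d=\binom{n-j}2$ for its dimension.

Near any point of $O(n)$, the projection to $V_j$ together with suitable matrix entries $z_1,\dots,z_d$ is a chart. Cover $P$ by finitely many small open sets, with each point in at most $n$ of them. We take them so small that none contains two orthogonal lines, and that all frames with one vector in each of $n$ given sets lie in one such chart. Let $(\rho_a)$ be a subordinate partition of unity, and put $R_a=\sum_i\rho_a(v_i)$. At most one term of this sum is nonzero, so every function of $R_a$ is additive.

By Sard's theorem choose $c_a\in(0,1/n)$ such that, at each point of each $Z$, the differentials $dR_a|_Z$ with $R_a=c_a$ are independent. For small $\eta>0$ a partition of unity then gives a vector field $Y$ near $Z$, tangent to the orbits of $O(n-j)$, with
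$$YR_a=1\quad\text{wherever }|R_a-c_a|\le2\eta .$$
Let $\chi=0$ on $(-\infty,-\eta]$, $\chi=1$ on $[\eta,\infty)$, and $\chi'>0$ in between. Add $\delta F_0$ to $F$, where $\delta>0$ is small and
$$F_0=\sum_a\chi(R_a-c_a).$$
Near $Z$ we have $YF=\delta\,YF_0\ge0$. Equality holds exactly when every $v_i$ lies in one of the disjoint compact \emph{regions}
$$U_\sigma=\{\rho_a\ge c_a+\eta\text{ for }a\in\sigma,\quad \rho_a\le c_a-\eta\text{ for }a\notin\sigma\},$$
and then $dF_0=0$. A nonempty region has $1\le|\sigma|\le n$. In particular it is small, and we fix a lift of it to the sphere.

It follows that the critical set near $Z$ is a finite disjoint union of \emph{pieces}
$$C=\{v\in O(n):\ v_i\in U_{\sigma_i},\ \pi_jv_i=x_i^C\}.$$
A piece is determined by its set of pairs $(\sigma_i,x_i^C)$. On it $F_0$ is an integer between $1$ and $n^2$. Near it
\begin{equation}\label{near}
F=\delta F_0+\sum\phi_i^C(\pi_jv_i),
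\end{equation}
where $x^C$ is a nondegenerate critical point of $\sum\phi_i^C$. This description survives small changes of $f$ which, near each set $U_{\sigma_i}\cap\pi_j^{-1}(x_i^C)$, depend only on $\pi_jv$. They alter the germs $\phi^C_i$ and move the points $x^C$.

\begin{proposition}\label{private}
After such changes, the sites $\pm x_i^C$ are nonzero and have disjoint preimages for different pairs $(C,i)$. Moreover $\sum\phi_i^C(x_i^C)$ equals a number $c(Z)$ depending only on the orbit from which $C$ came.
\end{proposition}
\begin{proof}
Call two pieces \emph{twins} if an element of $G$ carries the point $x^C$ and the germs $\phi_i^C$ of one to those of the other. Initially the pieces of one orbit are twins.

Near $U_\sigma\cap\pi_4^{-1}(0)$ add $\langle b,\pi_4v\rangle$ to $f$, with the same small $b\ne0$ for all lifted regions. Twins remain twins. The zero site disappears, since $\nabla\phi_i(0)=b$ is not of the form $2S\cdot0$. Pieces of different orbits still have different sets of sites, so pushes separate them as in Proposition \ref{orbits}. Define $c(Z)$ at this moment. Two conditions now hold:

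(i) pieces with a common site are twins;

(ii) in one piece, indices with the same site carry the same germ, up to the corresponding change of sign.

Go through all pairs $(C,i)$. For each, make a push at $x_i^C$ in which the linear term is added only near $U_{\sigma_i}\cap\pi_j^{-1}(x_i^C)$. It acts on the pieces which contain the pair $(\sigma_i,x_i^C)$, and on exactly one index in each. By (i) and (ii) these pieces remain twins, so their values change by the same small amount. We cancel this amount by adding a constant to the linear term.

All sites of these pieces move, and those of the other pieces do not. The index $i$ also parts from the indices which shared its site, because $\nabla\phi(y)=2Sy$ and $\nabla\phi(y)+b=2Sy$ are incompatible. No new coincidences arise, so (i) and (ii) persist. Any two pieces differ in some pair, hence in the end all sites are different.
\end{proof}

From now on each germ $\phi_i^C$ can be altered independently of all the others.

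\section{Equalizing the critical values}\label{s:eq}
We first show how one vector of a frame can read off three additive functions of the whole frame. For $y\in\R^j$ put $t_l(y)=y_l^2-y_4^2$, $l=1,2,3$. On $V_j$ we have
\begin{equation}\label{cons}
t_l(x_1)+\dots+t_l(x_n)=0 .
\end{equation}

\begin{lemma}\label{indep}
The functions $t_l(x_i)$, $2\le i\le n$, $1\le l\le3$, have independent differentials on a dense subset of $V_j$.
\end{lemma}
\begin{proof}
It suffices to find one such point on the connected analytic manifold $V_4$. A relation means that $D_ix_i=Sx_i$ for all $i$, with $S$ symmetric, $D_i$ diagonal and traceless, and $D_1=0$. If no entry $x_{ia}$ vanishes, the trace of $D_i$ gives
$$\operatorname{tr}S+\sum_{a<b}S_{ab}\Big(\frac{x_{ia}}{x_{ib}}+\frac{x_{ib}}{x_{ia}}\Big)=0 .$$
The seven functions $1$ and $y_a/y_b+y_b/y_a$ are linearly independent. Since $n\ge12$, the vectors $x_1,\dots,x_7$ can be arbitrary small vectors. So at a generic point $S$ is diagonal. Then every $D_i$ equals $S$, and hence equals $D_1=0$.
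\end{proof}

The following statement is proved in the Appendix. Call a function on $\R^d$ \emph{separable} if it is a sum of functions of single coordinates.

\begin{proposition}\label{grid}
Let $C\subset\R^d$ be compact, and let a vector field $Y$ and functions $g_\pm$ be given near $C$. Assume that on $C$ we have $Yg_+>0$ where $g_+>0$ and $Yg_-<0$ where $g_->0$. Assume also that $\max(g_+,g_-)\ge3$ on $\partial C$. Then there is a function
$$E=B_0+\Phi(B_1,B_2,B_3),$$
with $B_0$, $B_1-g_+$, $B_2-g_-$, $B_3$ separable, such that:

a) $YE>0$ on $\partial C$;

b) each critical point of $E$ in $C$ is nondegenerate, and its value equals its index;

c) $B_3$ takes different values at different critical points in $C$.
\end{proposition}

\begin{proposition}\label{levels}
There is an additive Morse function with one local minimum, one local maximum and at most $n^8$ critical values. Critical points of equal value have equal index. Lines belonging to different critical frames are neither equal nor orthogonal.
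\end{proposition}
\begin{proof}
We treat all pieces $C$ simultaneously. Every function added for $C$ is cut off near the sets $U_{\sigma_i}\cap\pi_j^{-1}(x_i^C)$, so by Proposition \ref{private} it vanishes near the other pieces.

Adding small affine functions to the $\phi_i^C$, move $x^C$ to a point given by Lemma \ref{indep}, keeping its value. Put $s_{il}=t_l(x_i)-t_l(x_i^C)$. Complete the $s_{il}$ with $i\ge2$ to coordinates $s=(s_\alpha)$ on $V_j$, centred at $x^C$, each depending on a single $x_i$. By Lemma \ref{forms}a) with $H_0=0$, the Hessian can be deformed to that of some $\sum\pm s_\alpha^2$. Lemma \ref{germ}, applied after subtracting $\langle S\,\cdot,\cdot\rangle$ from each germ, turns \eqref{near} into
$$F=c(Z)+\delta F_0+\sum\pm s_\alpha^2 .$$

The coordinates $z$ identify $C$ with a subset of $\R^d$. Let $A=\bigcup\sigma_i$. Choose $\beta$ vanishing on $(-\infty,-2\eta]$, with $\beta'>0$ elsewhere and $\beta(-\eta)=3$. The additive functions
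$$g_+=\sum_{a\notin A}\beta(R_a-c_a),\qquad g_-=\sum_{a\in A}\beta(c_a-R_a)$$
satisfy the assumptions of Proposition \ref{grid}. Since each $z_l$ is a matrix entry, the resulting functions are restrictions of additive ones: $B_l=\sum_ib_{il}(v_i)$.

In the sum of squares replace $s_{il}$ by $s'_{il}=s_{il}-\eps b_{il}(v_i)$ for $i\ge2$, and keep the other coordinates. For small $\eps>0$ this is a small additive change, and $(s',z)$ is a chart. Let $Y'$ be the field which kills $s'$ and has the same $z$-components as $Y$. It is close to $Y$. So, as before, $Y'F\ge0$, and the critical set near $C$ is
$$C'=\{s'=0,\ v_i\in U_{\sigma_i}\}.$$
By \eqref{cons}, on $\{s'=0\}$ we have
$$B_l=b_{1l}(v_1)-s_{1l}/\eps\qquad(l=1,2,3).$$
The right hand side depends on $v_1$ alone. Substituting it into $\Phi$, we get an \emph{additive} function $\tilde E$ which equals $B_0+\Phi(B_1,B_2,B_3)$ on $\{s'=0\}$. In the coordinates $z$ this restriction tends to $E$ in $C^2$ as $\eps\to0$.

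Add $\delta'\tilde E$ to $F$, with one small $\delta'>0$ for all pieces. Near $\partial C'$ the derivative along $Y'$ is positive. In the interior (MB) applies. A critical point $p$ of $E$ of index $r$ gives a nondegenerate critical point of index $\operatorname{ind}Z+r$ and value
\begin{equation}\label{value}
c(Z)+\delta F_0(C)+\delta'(r+e_p),
\end{equation}
where $e_p$ is as small as we wish. There are no other critical points near $C$.

These conclusions hold uniformly under small changes of $\Phi$. By Proposition \ref{grid}c) we may add to $\Phi$ a small function of its third argument which equals $-e_p$ near $B_3(p)$ for each $p$. This removes $e_p$ from \eqref{value}. The critical points now fall into at most $n^4\cdot n^2\cdot n^2$ groups, according to $Z$, $F_0(C)$ and $r$. Within a group the value and the index are constant. By Proposition \ref{orbits}a) no new local extremum has appeared.

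Every critical frame has a line which belongs to no other. Indeed, different pieces use different lines, and within one piece the third argument of $\Phi$, a function of $v_1$, distinguishes the critical points. Push at these lines, using Lemma \ref{push} with $j=n$. The critical frames become pairwise disjoint. Small affine terms near their vectors now move them to any nearby positions and give them any nearby values. We use this to remove orthogonal pairs, to restore equality within each group, and to give different groups different values.
\end{proof}

\section{Merging the critical points}\label{s:merge}
Call a critical frame \emph{planar} if there are two functions $s,y$ of one of its vectors, with independent differentials, such that the Hessian is nondegenerate on $\ker ds\cap\ker dy$.

\begin{proposition}\label{merge}
There is an additive function with at most $n^8$ critical frames. They are pairwise disjoint, and each is nondegenerate or planar.
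\end{proposition}

We start from Proposition \ref{levels} and treat all critical levels, except the two extreme ones, simultaneously. A tangent vector at a frame is a skew matrix $\omega$, with $\dot v_i=\sum_l\omega_{il}v_l$. Let $L_i$ be the span of the linear forms $\omega_{il}$, $l\ne i$. It is the cotangent space of $P$ at $v_i$.

\subsection*{Short arcs} Let $p$ be a critical point of index $k$, $0<k<m$. Any two of the $L_i$ intersect nontrivially, so Lemma \ref{forms}b) applies. By Lemma \ref{germ} we may prescribe as the Hessian any nondegenerate $H\in\cQ$ of index $k$. Assume $k\le m/2$; otherwise reverse the signs. Take
$$H=\sum_{i=2}^{n-1}(\omega_{i-1,i}-\omega_{i,i+1})^2-\frac1n\omega_{12}^2+\sum_{l\ge i+2}\pm\omega_{il}^2 ,$$
with $k-1$ minus signs in the last sum, none of them at $l=i+2$. The dual form $H^{-1}$ is negative on each $\omega_{i,i+1}$ and positive on each $\omega_{i,i+2}$. So it is indefinite on every $L_i$.

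Perturb $H$ in $\cQ$ so that these restrictions are nondegenerate, and so that no entry of the vector $H^{-1}\zeta$ vanishes for all $\zeta\in L_i$. These are nonempty Zariski open conditions, as one sees from the forms $\sum\omega_{ab}^2$ and $\sum\omega_{ab}^2+\omega_{il}\omega_{ll'}$. The null cone in $L_i$ is not covered by finitely many hyperplanes. Hence for every $i$ there is $\zeta\in L_i$ with $H^{-1}(\zeta,\zeta)=0$, such that the $n-1$ coefficients of $\zeta$ and the $m$ entries of $H^{-1}\zeta$ are all nonzero.

Choose functions $s,y$ of $v_i$ with $dy=\zeta$ and $ds(H^{-1}\zeta)=1$ at $p$. Then $H^{-1}$ has signature $(1,1)$ on the span of $ds,dy$. Consequently
\begin{equation}\label{fibre}
H\text{ is nondegenerate of index }k-1\text{ on }\ker ds\cap\ker dy .
\end{equation}
The critical points of $F$ on the fibres of $(s,y)$ form a surface through $p$, on which $F$ has a nondegenerate saddle. One of its level curves is tangent to $H^{-1}\zeta$. A small closed part of this curve around $p$ will be called a \emph{short arc} for $v_i$. Along it $dF\in L_i$, and $dF$ has derivative $\zeta$ at $p$.

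\subsection*{Paths} The sublevel and superlevel sets of $F$ are connected, as the local extrema are unique. Since $H_1(M;\mathbb Q)=0$, the regular levels are connected by the Mayer--Vietoris sequence. Let $W$ be a critical level with its critical points removed. It is diffeomorphic to a lower regular level with some $(k-1)$-spheres removed, and to a higher one with some $(m-k-1)$-spheres removed. One of these families has codimension at least two, so $W$ is connected.

Therefore there is a path $\gamma(s)=(v_1(s),\dots,v_n(s))$ in $O(n)$ which stays over the level and passes once through each of its critical points, along a short arc for the \emph{first} vector. Indeed, when the path comes close to $p$, the numbering of the vectors of $p$ is determined. The corresponding short arc meets each local component of $W$, so the path can enter it. We let $\gamma$ begin and end with short arcs.

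Let $\Gamma\subset P$ be the union of the curves $v_i(s)$ of all these paths. After a perturbation inside $W$, away from the short arcs, we may assume the following.

\begin{itemize}
\item[(G1)] At each time at most two of the $m$ entries of $\dot\gamma$ vanish.
\item[(G2)] The curves are embedded, disjoint, and miss the two extreme frames.
\item[(G3)] Any $n-2$ mutually orthogonal points of $\Gamma$ belong to one frame $\gamma(s)$.
\end{itemize}

This follows from multijet transversality. For (G1), three entries give at least two conditions on a vector tangent to $W$. For (G3), consider $q\ge2$ different times contributing $k_1,\dots,k_q$ vectors. Orthogonality imposes
$$\tfrac12\sum k_a(n-2-k_a)\ge\tfrac12q(n-3)>2q$$
equations on $O(n)^q$. They are independent, even if one of the frames is held fixed. Restriction to the levels loses at most $q$ of them, and there are only $q$ parameters. Two of the times cannot both lie on short arcs: on one arc this is excluded because all entries of $\dot\gamma$ are nonzero, and on two arcs by Proposition \ref{levels}. The count for (G2) is the same, with $q\le2$ and $n-1$ equations.

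Let $\xi$ be a field of covectors of $P$ along $\Gamma$. Call a frame $w$ \emph{$\xi$-critical} if
$$dF_w+\sum_{w_i\in\Gamma}t_i\,\xi(w_i)=0\quad\text{for some }t_i\in\R .$$

\begin{lemma}\label{avoid}
After a small change of $f$ which vanishes to infinite order on $\Gamma$, every $\xi$-critical frame is critical or lies on one of the paths.
\end{lemma}
\begin{proof}
Add $\rho q$ to $f$, where $q$ is a quartic form and $\rho$ vanishes exactly on $\Gamma$, to infinite order. Consider frames $w$ with exactly $r$ vectors in $\Gamma$. The case $r=0$ is trivial. For $r\ge n-1$ the frame lies on a path, by (G2) and (G3).

Let $1\le r\le n-2$. The equation has $\binom{n-r}2+r(n-r)$ components which involve a vector outside $\Gamma$. They are independent affine conditions on $q$, as the forms $\langle\cdot,w_l\rangle^3\langle\cdot,w_i\rangle$ show. The set of pairs $(w,t)$ has Hausdorff dimension at most $\binom{n-r}2+2r$. For $r=n-2$, (G3) improves this to $\binom{n-r}2+r+1$. In each case there are more conditions than parameters, so almost every $q$ admits no solution.
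\end{proof}

\subsection*{First derivatives} Let $N_i(s)\subset L_i$ be the annihilator of $\dot\gamma(s)$, i.e.\ the conormal space of the $i$-th curve. A vector $\omega$ is killed by $N_i$ when its $i$-th row is a multiple $\mu_i$ of the $i$-th row of $\dot\gamma$. If this holds for $i$ and $l$, and $\dot\gamma_{il}\ne0$, then $\mu_i=\mu_l$. By (G1),
\begin{equation}\label{rows}
\text{a vector killed by $n-1$ of the spaces $N_i$ is a multiple of }\dot\gamma .
\end{equation}
So the $N_i$ span the annihilator of $\dot\gamma$. Small functions vanishing on $\Gamma$ therefore perturb $\theta(s)=dF_{\gamma(s)}$ arbitrarily within this annihilator. Thus we may assume that the components $\theta_{12},\theta_{13}$ vanish together only at critical points. On the short arcs this holds already.

We claim that there are $\xi_i(s)\in N_i(s)$, $i\ge2$, not involving $\omega_{12}$ or $\omega_{13}$, with
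$$\theta+\xi_2+\dots+\xi_n\in L_1 .$$
By duality, consider a vector $\omega$ with zero first row which is killed by all such $\xi_i$. Then $\omega_{il}=\mu_i\dot\gamma_{il}$ for $i,l\ge2$, and also for $i\ge4$, $l=1$. By (G1) the $\mu_i$ are equal, and then they vanish. This proves the claim. The $\xi_i$ can be chosen smooth and zero on the short arcs. Put $\xi_1=0$ and apply Lemma \ref{avoid} to the resulting field $\xi$. In view of the components $\theta_{12},\theta_{13}$, every $\xi$-critical frame is now critical.

Let $\ell$ vanish on $\Gamma$ and near the vectors of critical frames, with $d\ell=\xi$ on $\Gamma$. Let $\psi$ be a cut-off function equal to $1$ near $\Gamma$. Add $\eps\psi\sin(\ell/\eps)$ to $f$. Its differential is $\psi\cos(\ell/\eps)\,d\ell+O(\eps)$. Let first $\eps\to0$, and then let the support of $\psi$ shrink to $\Gamma$. The critical points of the altered functions can accumulate only at $\xi$-critical frames, and near those nothing has changed. So for a suitable choice there are no new critical points, and $\theta\in N_1$ along the whole path.

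\subsection*{Second derivatives} We can now write $\theta=a(s)\,dy$. Here $y$ is a function of $v_1$ vanishing on the first curve, $dy\ne0$, and $a$ has simple zeros exactly at the critical times. Extend $s$ to a function of $v_1$. Each $\gamma(s)$ is a critical point of $F$ on a fibre of $(s,y)$. Let $H_0(s)$ be its Hessian on $K=\ker ds\cap\ker dy$. By the argument for \eqref{fibre}, it is nondegenerate of index $k-1$ near the critical times. Shortening the path, we may assume that this holds on its two end parts.

The $N_i$ span $K^*$, since $\dot\gamma\notin K$. Suppose that $K=K'\oplus K''$, where $r$ of the $N_i$ vanish on $K'$ and the other $n-r$ vanish on $K''$. Counting the multipliers $\mu_i$ and the remaining entries gives
$$m-2\le r+\tbinom{n-r}2+(n-r)+\tbinom r2=m+n-r(n-r).$$
Hence $\min(r,n-r)\le1$, and by \eqref{rows} one summand is zero. So Lemma \ref{forms}b) applies.

The tuples $(Q_i)\in\bigoplus\operatorname{Sym}^2N_i(s)$ for which $H_0(s)+\sum Q_i|_K$ is nondegenerate of index $k-1$ thus form an open subset, with nonempty connected fibres, of a vector bundle over an interval. It has a smooth section which is zero near the critical times. Add to $f$ a function which vanishes to first order on $\Gamma$, has these Hessians, and is zero near the vectors of critical frames. If it is supported in a thin tube, it is $C^1$-small and creates no critical points. Now $H_0(s)$ is nondegenerate for all $s$.

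\subsection*{The planar model} Apply Lemma \ref{avoid} once more, with $\xi=dy$ on the first curves and $\xi=0$ on the others. Near the path, the critical points of $F$ on the fibres form a surface parametrized by $(s,y)$. Let $g(s,y)$ be the value of $F$ on it. For any function $h(s,y)$, the critical points of $F+h$ near the path correspond bijectively to those of $g+h$, and they are planar.

We have $g=c+yA(s,y)$ with $A(s,0)=a(s)$. Straighten the zero curves of $A$, reparametrize $s$, and absorb a nonvanishing factor into $y$. This gives
$$g=c+y\prod_{l=1}^N(s-s_l),\qquad |s|\le2,$$
where the distinct numbers $s_l$ are as close to $0$ as we wish. On the first curve $dy$ changes only by a nonzero factor.

Let $\beta$ be even, equal to $t^2$ near $0$, positive for $t\ne0$, and equal to $1$ for $|t|\ge1$. Put
$$\tilde g=c+y\prod_{l=1}^N\big(s-s_l\,\beta(y/\eps)\big),\qquad h=\psi_0(s)(\tilde g-g),$$
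where the cut-off $\psi_0$ equals $1$ near $[-1,1]$ and is supported in $(-2,2)$.

For $1\le|s|\le2$, both $\partial_yg$ and $\partial_y\tilde g$ are close to $s^N$, uniformly in $\eps$. So $g+h$ has no critical points there. For $y\ne0$, in the local coordinates $s'=s/\beta$, $y'=y\beta^N$ (we take $\beta$ nondecreasing in $|t|$), we have $\tilde g=c+y'\prod(s'-s_l)$, which has no critical points. Finally $\partial_y\tilde g(s,0)=s^N$. Thus $g+h$ has exactly one critical point.

Add $\psi h$ to $f$, where $\psi=1$ near the first curve. It is supported in $|y|\le\eps$, and its differential is $O(1)\,dy+O(\eps)$. By the limiting argument used above, for a narrow $\psi$ and small $\eps$ all critical points are close to the paths, apart from the two extrema. Fix such a $\psi$. As $\eps\to0$, a limit of critical points near a path has $y=0$ and is critical on its fibre, so it lies on the path. Hence for small $\eps$ these critical points lie where $\psi=1$, and there is exactly one of them. This proves Proposition \ref{merge}.\qed

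\section{Construction of the norm}\label{s:norm}
Let $\cB$ be the manifold of unordered $n$-tuples of independent lines, represented by Euclidean unit vectors. Put $V=-\log|\det(v_1,\dots,v_n)|$. Additive functions extend to $\cB$ by the same formula.

For $f$ in a $C^2$-bounded set and small $\eps>0$, the formula
$$\|x\|=|x|\exp\big(\eps f(x/|x|)\big)$$
defines a smooth strictly convex norm, because the unit sphere is $C^2$-close to the round one. We have $V+\eps F=\sum\log\|v_i\|-\log|\det|$. This expression does not depend on the lengths of the $v_i$. For $\|v_i\|=1$ its derivative in $v_i$ is the norming functional minus the coordinate functional. So the Auerbach bases are exactly the critical points of $V+\eps F$.

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Take $F$ from Corollary \ref{fact} if $n\le11$, and from Proposition \ref{merge} otherwise. The gradient of $V$ in $v_i$ is $v_i-v_i^*$, where $(v_i^*)$ is the dual basis. So the critical points of $V+\eps F$ approach $M$ as $\eps\to0$. Since $V$ is $O(n)$-invariant, they approach critical points of $F|_M$. This remains true if $f$ is altered by $O(\eps)$ in $C^2$.

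Near $M$ we have $V=\frac12\sum_{i<l}\langle v_i,v_l\rangle^2$ up to higher order terms, so $M$ is a nondegenerate critical manifold. By (MB), each nondegenerate critical point of $F|_M$ gives exactly one Auerbach basis.

Near a planar point $p$ apply (MB) on each fibre of $(s,y)$. The function $V+\eps F$ has one critical point on it, with value $\eps g_\eps(s,y)$. Here $g_\eps$ is smooth in $(\eps,s,y)$, and $g_0$ is the fibrewise critical value of $F|_M$. Add $g_0-g_\eps$ to $f$, cut off near the distinguished vector of $p$. This change is $O(\eps)$ in $C^2$ and vanishes near the other critical frames. The fibrewise critical value becomes exactly $\eps g_0$, which has one critical point. So $p$ also gives exactly one Auerbach basis.
\end{proof}

\begin{remark}\rm
Corollary \ref{fact} gives, for every $n$, a real norm with exactly $n!$ Auerbach bases, all nondegenerate. Every $C^2$-close norm has the same number. So in the second part of Theorem \ref{main} the Hausdorff distance cannot be replaced by the $C^2$ topology.
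\end{remark}

\section{Generic norms}\label{s:gen}
Now the scalars are real or complex. The norms, with the Hausdorff distance between unit balls, form a locally compact space. For a norm $X$ consider on $\cB$ the function
$$D_X=|\det(v_1,\dots,v_n)|\Big/\prod\|v_i\| .$$
A local maximum of $D_X$ is an Auerbach basis. Indeed, $v_i$ is then a local, hence a global, minimum of the norm on the affine hyperplane through $v_i$ parallel to the other vectors.

Call a relatively compact open set $U\subset\cB$ a \emph{peak set} for $X$ if $\max_{\overline U}D_X>\max_{\partial U}D_X$. This is an open condition on $X$, and it implies that $U$ contains an Auerbach basis. Every norm has a peak set, for instance $\{D_X>\frac12\max D_X\}$.

\begin{lemma}\label{peaks}
Let $U$ be a peak set for $X$. For every $N$ there are norms arbitrarily close to $X$ which have $N$ peak sets with disjoint closures contained in $U$.
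\end{lemma}
\begin{proof}
Choose coordinates in which the standard basis is an Auerbach basis lying in $U$. The unit ball $B$ contains the $e_i$ and lies in the unit ball of $\ell_\infty^n$. Fix $\eps>0$. Choose $N$ different points $u^1,\dots,u^N$ of $U$ given by orthonormal bases, so close to the standard basis that their vectors lie in
$$\Omega=\{x:\ |x|=1,\ (1-\eps)\|x\|_1<1\}.$$
Let $B'$ be the absolutely convex hull of $(1-\eps)B$ and all the $u_i^l$. It can be made as close to $B$ as we wish.

For $x\in\Omega$ the maximum of $|\langle\cdot,x\rangle|$ on $B'$ is at most $1$. It is less than $1$ unless $x$ is proportional to some $u_i^l$. So the new norm is at least $1$ on $\Omega$, with equality exactly on these finitely many lines. By Hadamard's inequality each $u^l$ is a strict local maximum of the new function $D$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
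The norms with $N$ disjoint peak sets form an open set, which is dense by Lemma \ref{peaks}. Smooth norms are dense, so the trace of this set on them is open and dense as well.

Let $\mathcal U$ be a countable base of relatively compact open sets, closed under finite unions. Every peak set contains a peak set from $\mathcal U$. For $U\in\mathcal U$, consider the norms for which $U$ is a peak set but does not contain the disjoint closures of two peak sets from $\mathcal U$. By Lemma \ref{peaks} they form a nowhere dense set. A norm outside all these sets has a full binary tree of nested peak sets. The set of Auerbach bases is closed in $\cB$, so each branch of the tree contains one. Different branches give different bases.
\end{proof}

\section{Summary}
The table lists the bounds for the number of Auerbach bases. Genericity refers to the Hausdorff distance, and the lower bounds in the first column are those of \cite{WW}.

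\medskip
\begin{center}\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & least number & open dense set & residual set\\ \hline
real & $\ge\frac{n(n-1)}2+1$, \ $\le n^8$ & $\ge N$, for any $N$ & continuum\\ \hline
complex & $\ge\frac{n(n-1)}2+1$ & $\ge N$, for any $N$ & continuum\\ \hline
\end{tabular}
\end{center}
\medskip

The exponent in the real case, between $2$ and $8$, remains undetermined. We have not proved an upper bound in the complex case.

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{grid}]
Extend $g_\pm$ to compactly supported functions on $\R^d$, and let $\Lambda$ exceed the norms of their Hessians. For small $h>0$ let $q$ be the $h$-periodic function equal to $\Lambda(h|t|-t^2)$ for $|t|\le h/2$. It is smooth off $h\Z$, with $q''=-2\Lambda$, and both $q$ and $q'$ are $O(h)$. Put
$$u=g_++\sum q(z_l)+c_1,\qquad w=g_--\sum q(z_l)+c_2 .$$
By Sard's theorem choose small $c_1,c_2$ such that, on every open face $\tau$ of the cubical grid $h\Z^d$, the number $1$ is a regular value of $u|_\tau$ and of $w|_\tau$, and $(1,1)$ is a regular value of $(u,w)|_\tau$.

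For $\eps\ll h$ replace $|t|$ in the definition of $q$ by a smooth convex function equal to it for $|t|\ge\eps/2$. This gives smooth functions $B_1=u_\eps$ and $B_2=w_\eps$. If $h$ is small, there is $c>0$ independent of $\eps$ such that on $C$
\begin{equation}\label{sign}
Yu_\eps\ge c\ \text{ where }u_\eps\ge1,\qquad Yw_\eps\le-c\ \text{ where }w_\eps\ge1 .
\end{equation}
Also $\max(u_\eps,w_\eps)\ge2$ on $\partial C$.

The points within $\eps/2$ of $h\Z$ form the \emph{narrow} intervals. The points at distance at least $3\eps/4$ from $h\Z$ form the \emph{wide} intervals. Products of such intervals are boxes $Q_\tau$, indexed by the faces, and $Q_\tau$ has $\dim\tau$ wide sides.

Fix an even function $\psi_0$ equal to $t^2$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, concave on $[\frac34,\infty)$, with $\psi_0'>0$ on $(0,1)$. Let $\psi$ be $h$-periodic, with $\psi(t)=\psi_0(t/\eps)$ for $|t|\le h/2$. Put $B_0=\sum\psi(z_l)$.

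Let $B_3=\sum\ell_l(z_l)$, where $\ell_l$ is constant on each narrow and each wide interval. Choose the constants independent of $\eps$ and generic, so that $B_3$ has different values $b_\tau$ on the finitely many boxes near $C$. Choose them also so small that we can have $|\ell_l'|\le|\psi'|/2$.

Let $\varphi$ be convex, zero on $(-\infty,1]$, with $\varphi'>0$ on $(1,\infty)$. For $\mu>0$ and a function $\lambda$ with $|\lambda'|\le1$ put
$$E=B_0+\mu u_\eps+\lambda(B_3)+\eps^{-3/2}\big(\varphi(u_\eps)-\varphi(w_\eps)\big).$$
Write $\alpha=\eps^{-3/2}\varphi'(u_\eps)$ and $\beta=\eps^{-3/2}\varphi'(w_\eps)$. By \eqref{sign},
$$YE\ge c(\alpha+\beta)-O(1/\eps)\quad\text{on }C .$$
This gives a) for small $\eps$.

Fix $\mu$, and consider critical points $z^\eps\in C$ converging to $z$ as $\eps\to0$; the function $\lambda$ may vary with $\eps$. The last inequality shows that $u(z)\le1$ and $w(z)\le1$. Let $\tau$ be the open face containing $z$. In the directions of $\tau$ the derivatives of $B_0$ and $B_3$ vanish at $z^\eps$, so
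$$(\mu+\alpha)\,d_\tau u_\eps=\beta\,d_\tau w_\eps .$$
If $u(z)=1$, normalize the coefficients and pass to the limit. We get a nontrivial relation, in which $d_\tau w$ occurs only if $w(z)=1$. This contradicts the choice of $c_1,c_2$. So $u(z)<1$ and $\alpha=0$. In the same way $\beta$ stays bounded.

The remaining partial derivatives now show that every $\psi'(z_l^\eps)$ is bounded. Hence $z^\eps$ is interior to some box $Q_{\tau'}$, and $B_0(z^\eps)=\dim\tau'+o(1)$. By convexity, $\eps^{-3/2}\varphi(w_\eps)\le\beta\,(w_\eps-1)_+=o(1)$. Thus, for small $\eps$, every critical point in $C$ has $u_\eps<1$, lies inside some box $Q_\tau$, and has the value
\begin{equation}\label{approx}
\dim\tau+\lambda(b_\tau)+O(\mu)+o(1).
\end{equation}

Near such a point $E$ agrees, up to a constant, with
$$E^*=B_0+\mu u_\eps-\eps^{-3/2}\varphi(w_\eps).$$
On $Q_\tau$ the Hessian of $E^*$ is negative definite in the wide variables, because there $\psi$ is concave and $u_\eps$, $-w_\eps$ have negative definite Hessians. In the narrow variables it is positive definite: $B_0$ contributes $2\eps^{-2}$, and the other terms are bounded below by $-O(\eps^{-3/2})$. So $E^*$ has at most one critical point in $Q_\tau$, and it is nondegenerate of index $\dim\tau$. This proves c), and shows that the critical points do not depend on $\lambda$.

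Finally, choose $\mu$ and then $\eps$ so that the errors in \eqref{approx} are small compared with the gaps between the numbers $b_\tau$. A function $\lambda$ with $|\lambda'|\le1$ then cancels all of them. This gives b).
\end{proof}

\end{document}
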